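\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathscr E}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esslim}{ess\,liminf}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Geometric Ergodicity for Metropolis Algorithms]
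{Poincar\'e Inequalities and Geometric Ergodicity for Metropolis
Algorithms With Full Range Jumps or Restricted Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the random walk Metropolis algorithm on $\R^d$ is
geometrically ergodic. Let $\mu_V(dx)=C_Ve^{-V(x)}\,dx$ be the target.
If the proposal density $q$ is even and bounded away from zero on
bounded sets, then geometric ergodicity holds if and only if
$$\esslim_{|x|\to\infty}\int_{\{z:\ V(x+z)\le V(x)-1\}}q(z)\,dz>0.$$
No smoothness, convexity or tail condition is imposed on $V$. We also
give a necessary and sufficient condition for proposals with finite
range and for the random-scan algorithm, where the descent may take a
bounded number of steps over a bounded barrier. As consequences,
geometric ergodicity is invariant under tempering, it is the same
property for all proposals of the first kind, and it has an algebraic
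characterization for polynomial $V$. The proofs rest on the method of
Chen and Wang for non-local Dirichlet forms with finite range jumps,
which combines an exponential Lyapunov function for a truncated kernel
with a local Poincar\'e inequality. We show that for Metropolis chains
this method can be made exact.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}

Let $V:\R^d\to(-\infty,\infty]$ be a Borel function, bounded below on
bounded sets, such that $\mu_V(dx)=C_Ve^{-V(x)}\,dx$ is a probability
measure for some $C_V>0$. Put $\X=\{V<\infty\}$. Given a symmetric
probability measure $\nu$ on $\R^d$, the \emph{random walk Metropolis
chain} on $\X$ has the transition operator
$$Pf(x)=f(x)+\int\big(f(x+z)-f(x)\big)
\big(1\wedge e^{V(x)-V(x+z)}\big)\,\nu(dz).$$
It is reversible with respect to $\mu_V$, and its Dirichlet form is
$$\E(f,f)=\frac{C_V}{2}\iint\big(f(x+z)-f(x)\big)^2
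\big(e^{-V(x)}\wedge e^{-V(x+z)}\big)\,\nu(dz)\,dx.$$
The chain is \emph{geometrically ergodic} if there are $\rho<1$ and a
finite function $M$ such that
$$\|P^n(x,\cdot)-\mu_V\|_{\rm TV}\le M(x)\rho^n,\qquad n\ge1,$$
for $\mu_V$-almost every $x$. We study this property together with the
Poincar\'e inequality
\begin{equation}\label{PI}
\Var_{\mu_V}(f)\le C\,\E(f,f),\qquad f\in L^2(\mu_V).
\end{equation}
Throughout, $|x|=\max_i|x_i|$ and $B_r=[-r,r]^d$. We write
$$\esslim_{|x|\to\infty}g(x)=\lim_{r\to\infty}
\essinf_{x\in\X\setminus B_r}g(x),$$
where the essential infimum over a Lebesgue null set is $+\infty$.

The question of which targets give a geometrically ergodic chain goes
back to Mengersen and Tweedie \cite{MT} and Roberts and Tweedie
\cite{RT}. Two necessary conditions are classical. The acceptance
probability
$$a(x)=\int\big(1\wedge e^{V(x)-V(x+z)}\big)\,\nu(dz)$$
must be essentially bounded away from zero \cite{RT}, and $\mu_V$ must
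have an exponential moment \cite{MT,JH,JT}. See \cite{LZL} for a recent
obstruction of another kind. The two classical conditions together are
not sufficient (Example \ref{Ex1} (1)).

Sufficient conditions were given in \cite{MT} for $d=1$ and log-concave
tails, and in \cite{RT} for targets with regular contours. Jarner and
Hansen \cite{JH} obtained an equivalence for super-exponential targets:
if $V\in C^1$ and $x\cdot\nabla V(x)/|x|\to\infty$, then geometric
ergodicity holds exactly when
\begin{equation}\label{JH}
\liminf_{|x|\to\infty}\nu\{z:\ V(x+z)\le V(x)\}>0.
\end{equation}
This leaves out exponential tails, for which Johnson and Geyer \cite{JG}
resort to a change of variables, and all densities that are not radially
decreasing near infinity. More recently, Andrieu, Lee, Power and Wang
\cite{ALPW} derived a spectral gap from a lower bound on $a$ and an
isoperimetric inequality for $\mu_V$; see also \cite{Po}. Together with
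\cite{RT}, this settles log-concave targets with Gaussian proposals.
Isoperimetry is, however, not necessary (Example \ref{Ex1} (2)). For the
random-scan algorithm, sufficient conditions are given in
\cite{RR98,FMRR}. To our knowledge, no necessary and sufficient
condition for general targets was known, even for $d=1$ and a Gaussian
proposal. We give one in every dimension.

\medskip

Our starting point is the work of Chen and Wang \cite{CW} on stable-like
Dirichlet forms with finite range jumps. They discard part of the jumps,
verify a Lyapunov condition for the remaining kernel with an exponential
test function, and conclude with a local Poincar\'e inequality proved by
chaining. (For the Lyapunov method in the diffusion case, see
\cite{BBCG}.) Two obstacles stand between this scheme and an exact
criterion.
\begin{itemize}
\item[(1)] The hypothesis of \cite{CW} asks the density to increase
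towards the origin, within unit distance, by a large explicit factor.
Neither the direction nor the factor can appear in a necessary condition.
\item[(2)] The scheme only gives sufficient conditions. A converse has to
turn an $L^2$ inequality into a pointwise one. For the random-scan
algorithm even the accepted moves are singular with respect to Lebesgue
measure, so there is no immediate smoothing.
\end{itemize}
We overcome them as follows.
\begin{itemize}
\item[(1)] The truncation is made according to the values of $V$. Only
chains of jumps that lower $V$ by a fixed amount are kept, so that $e^V$
is a Lyapunov function. (See Lemma \ref{le-T}.)
\item[(2)] The powers of any bounded sub-Markov kernel of finite range
grow only polynomially, even if the kernel moves one coordinate at a
time. Hence every factor larger than one suffices. (See Lemma
\ref{le-growth} and Proposition \ref{pr-suff}.)
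\item[(3)] The Poincar\'e inequality forces $e^{V/2}$ to be a Lyapunov
function for a power of a truncated chain. (See Lemma \ref{le-infty} and
Proposition \ref{pr-conv}.)
\end{itemize}
The last two points are in the spirit of the known principle that
subexponential volume growth makes $L^p$ spectral bounds independent of
$p$; see Sturm \cite{St}. Estimating an increment along a chain of jumps,
as in Lemma \ref{le-T}, is the path method of \cite{DS}.

The results are stated separately for the two kinds of proposals.

\subsection{Proposals with Full Range Jumps}
The following assumption covers Gaussian, Student and Laplace proposals
of any scale.
\begin{itemize}
\item[{\bf(A)}] $\nu(dz)=q(z)\,dz$, where $q$ is even and
$\inf_{B_r}q>0$ for every $r>0$.
\end{itemize}

\begin{theorem}\label{th1}
Assume {\rm(A)} and fix any $h>0$. The following are equivalent.
\begin{itemize}
\item[(i)] The chain is geometrically ergodic.
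\item[(ii)] The Poincar\'e inequality \eqref{PI} holds.
\item[(iii)] $\displaystyle\esslim_{|x|\to\infty}
\nu\{z:\ V(x+z)\le V(x)-h\}>0$.
\item[(iv)] For some $R>0$, $\displaystyle\esslim_{|x|\to\infty}
\Leb\{z\in B_R:\ V(x+z)\le V(x)-h\}>0$.
\end{itemize}
If $V$ is finite and continuous, then $\esslim$ may be replaced by
$\liminf$. If moreover $q$ is bounded and these conditions hold, then
there are $C>0$ and $\rho<1$ such that
\begin{equation}\label{everywhere}
\|P^n(x,\cdot)-\mu_V\|_{\rm TV}\le Ce^{V(x)/2}\rho^n,
\qquad x\in\R^d,\ n\ge1.
\end{equation}
\end{theorem}

Thus, once a strict gain is required in \eqref{JH}, the hypotheses of
\cite{JH} on the target can be dropped.

For a non-constant polynomial $V$, put
$N(x)=\sum_{|\alpha|\ge1}|\partial^\alpha V(x)|$. Let $\mathscr L(V)$ be
the set of all limits of the polynomials
$$z\mapsto\frac{V(x+z)-V(x)}{N(x)}$$
along sequences with $|x|\to\infty$. Such localizations at infinity are
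familiar from \cite[Section 10.2]{Ho} and \cite{HN}.

\begin{corollary}\label{cor1}
$(1)$ Geometric ergodicity holds for all proposals satisfying {\rm(A)} or
for none. More generally, let $k(x,y)$ be a proposal density with
$$c\,q_1(y-x)\le k(x,y)\le C\,q_2(y-x),$$
where $c,C>0$ and $q_1,q_2$ satisfy {\rm(A)}. Then the
Metropolis--Hastings chain with proposal $k$ is geometrically ergodic if
and only if Theorem $\ref{th1}$ {\rm(iv)} holds.

$(2)$ Assume {\rm(A)}, and let $V$ be a polynomial. Then the chain is
geometrically ergodic if and only if $\inf_xa(x)>0$, and if and only if
every $p\in\mathscr L(V)$ takes a negative value.
\end{corollary}

Part (1) applies, for instance, to the Metropolis-adjusted Langevin
algorithm with truncated drift of \cite{RT2}. The examples below are
verified in Section \ref{sec5}.

\begin{example}\label{Ex1} Assume (A).
\begin{itemize}
\item[(1)] Let $d=1$, and let $V$ be even and Lipschitz, with $V'=0$ on
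$\bigcup_{k\ge1}[2^k,2^k+k]$ and $V'=1$ on the rest of $(0,\infty)$. Then
$\mu_V$ has an exponential moment and $\inf a>0$, but the chain is not
geometrically ergodic.
\item[(2)] For $d=1$ and $V(x)=x^2+3x\sin x$, the chain is geometrically
ergodic. Yet $\mu_V$ does not satisfy the classical Poincar\'e
inequality, and hence does not satisfy Cheeger's inequality.
\item[(3)] For $V(x)=(x_2-x_1^2)^2+\eta x_1^4$ on $\R^2$, the chain is
geometrically ergodic for every $\eta>0$. When $\eta<1/8$, the function
$x\cdot\nabla V(x)$ is negative on an unbounded set. For
$V(x)=(x_2-x_1^2)^2+\eta x_1^2$, the chain is not geometrically ergodic
for any $\eta>0$.
\end{itemize}
\end{example}

\subsection{Proposals with Restricted Jumps}
For $I\subset\{1,\dots,d\}$, let $\lambda_I$ be Lebesgue measure on the
subspace $\R^I=\{z: z_i=0\text{ for }i\notin I\}$, with
$\lambda_\emptyset=\delta_0$. Set
$$m=\sum_I\lambda_I=(\delta_0+\Leb)^{\otimes d},
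\qquad\text{so that}\quad m(B_r)=(1+2r)^d.$$
\begin{itemize}
\item[{\bf(B)}] $V$ is finite and locally bounded, and $\nu\ll m$. There
are $\delta>0$ and non-empty sets $I_1,\dots,I_l$ covering
$\{1,\dots,d\}$ such that $\nu\ge\delta\lambda_{I_j}$ on $B_\delta$ for
each $j$.
\end{itemize}
With $l=1$, this contains the usual setting of a proposal density bounded
below near the origin, whose range may be finite. With $I_j=\{j\}$, it
contains the random-scan Metropolis (Metropolis-within-Gibbs) algorithm.
Block updates are also allowed.

Let $\xi_1,\xi_2,\dots$ be independent with law $\nu$, and put $S_0=0$,
$S_k=\xi_1+\dots+\xi_k$. For $x\in\X$ define
\begin{align*}
p_{n,H,h}(x)=\Pp\big(&\text{for some }k\le n,\ \ V(x+S_k)\le V(x)-h\\
&\text{and }V(x+S_j)\le V(x)+H\text{ for all }j\le k\big).
\end{align*}
This is the probability that the free random walk descends by $h$ within
$n$ steps, without first climbing by more than $H$.

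\begin{theorem}\label{th2}
Assume {\rm(A)} or {\rm(B)}, and fix any $h>0$. Then geometric
ergodicity, the Poincar\'e inequality \eqref{PI} and the following
descent condition are equivalent:
\begin{equation}\label{D}
\esslim_{|x|\to\infty}p_{n,H,h}(x)>0
\quad\text{for some }n\ge1\text{ and }H\ge0.
\end{equation}
When they hold, there are $c,C>0$ such that $V(x)\ge c|x|-C$ almost
everywhere.
\end{theorem}

\begin{corollary}\label{cor2}
$(1)$ Assume {\rm(A)} or {\rm(B)}, and suppose that the chain for $V$ is
geometrically ergodic. Then, for every $\beta>0$, $e^{-\beta V}$ is
integrable and the chain for $\beta V$ is geometrically ergodic.

$(2)$ Assume {\rm(B)}, and let $V$ be uniformly continuous. Then the chain
is geometrically ergodic if and only if there is $R>0$ such that
\begin{equation}\label{UC}
\min_{|y-x|\le R}V(y)\le V(x)-1\quad\text{for all large }|x|.
\end{equation}
\end{corollary}

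\begin{remark}\label{rem}
(1) Corollary \ref{cor2} (2) covers all potentials with bounded gradient,
which is the typical case of exponential tails. The answer there does not
depend on the proposal at all.

(2) In general, \eqref{D} cannot be replaced by a one-step condition. For
$V(x)=|x|$ on $\R^2$, the random-scan chain is geometrically ergodic by
\eqref{UC}. Yet no move of a single coordinate lowers $V$ by $h$ when
$\big||x_1|-|x_2|\big|<h$. The barrier matters as well: for $V$ in Example
\ref{Ex1} (2), the chain with $\nu$ uniform on $[-\delta,\delta]$ is not
geometrically ergodic when $\delta$ is small.

(3) The theorems are qualitative. We do not track the dependence of the
rate on $d$, and we do not treat proposals with $\nu\not\ll m$.
\end{remark}

\medskip

Section \ref{sec2} contains the local Poincar\'e inequality and two
estimates for kernels of finite range. In Section \ref{sec3} we derive a
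Lyapunov type condition from \eqref{D} and deduce \eqref{PI}. The converse
is proved in Section \ref{sec4}. Section \ref{sec5} completes the proofs
of the statements above.

Adding a constant to $V$ changes nothing, so in Sections
\ref{sec2}--\ref{sec4} we take $C_V=1$. We write $\mu=\mu_V$, and
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product
of $L^2(\mu)$. Under either assumption, $\nu$ has an even density $q$ with
respect to $m$. For $M\ge1$ we put
$$Z_M=\{z\in B_M:\ q(z)\le M\}.$$
These sets are symmetric, and $\nu(Z_M^c)\to0$ as $M\to\infty$.

\section{The Local Poincar\'e Inequality and Kernels of Finite
Range}\label{sec2}

\subsection{The Local Poincar\'e Inequality}
The statements of this subsection are standard. We include the short
proofs.

\begin{lemma}\label{le-walk}
Assume {\rm(B)}. For every $r>0$ there are an odd $n$ and $c>0$ such that
$$\Pp\big(S_n\in F,\ \xi_1,\dots,\xi_n\in B_\delta\big)
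\ge c\Leb(F\cap B_r)\quad\text{for all Borel }F.$$
\end{lemma}

\begin{proof}
Fix $k\ge2$ with $k\delta>r$. Convolve $k$ copies of each measure
$\lambda_{I_j}|_{B_\delta}$, adding one more copy of the first if needed
to make the total number $n$ odd. The result is a product measure. Each of
its $d$ factors is a convolution of at least $k$ copies of Lebesgue
measure on $[-\delta,\delta]$, and so has a density bounded below on
$[-r,r]$. By (B), $\delta^n$ times this product measure is dominated by
$(\nu|_{B_\delta})^{*n}$.
\end{proof}

\begin{lemma}\label{le-small}
Assume {\rm(A)} or {\rm(B)}. For every $r>0$ there are an odd $n$ and
$c>0$ such that
\begin{equation}\label{small}
P^n(x,\cdot)\ge c\,\mu(\cdot\cap B_r),\qquad x\in B_r\cap\X.
\end{equation}
\end{lemma}

\begin{proof}
Under (A), take $n=1$ and note that
$1\wedge e^{V(x)-V(y)}\ge e^{\inf_{B_r}V}e^{-V(y)}$ for
$x,y\in B_r\cap\X$. Under (B), apply Lemma \ref{le-walk} with $2r$. The
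paths considered there, started from $x\in B_r$, stay in $B_{r+n\delta}$,
where $V$ is bounded. So all their steps are accepted with probability
bounded below. Finally, $\mu\le C\Leb$ on $B_r$.
\end{proof}

We shall use the following result of Roberts and Rosenthal \cite{RR97} and
Roberts and Tweedie \cite{RT3}. \emph{A $\mu$-irreducible, aperiodic and
$\mu$-reversible Markov kernel on a countably generated space is
geometrically ergodic, in the almost everywhere sense above, if and only
if its norm on $L^2_0(\mu)=\{f\in L^2(\mu):\mu(f)=0\}$ is less than one.}

\begin{proposition}\label{pr-local}
Let $P$ be any $\mu$-reversible Markov kernel on $\X$ that satisfies the
conclusion of Lemma $\ref{le-small}$, and let
$\E(f,f)=\langle f,f-Pf\rangle$.

$(1)$ If $\mu(B_r)>0$, there is $C_r>0$ such that
\begin{equation}\label{localPI}
\int_{B_r}\bigg(f-\frac{\mu(f\I_{B_r})}{\mu(B_r)}\bigg)^2d\mu
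\le C_r\,\E(f,f),\qquad f\in L^2(\mu).
\end{equation}

$(2)$ $P$ is geometrically ergodic if and only if \eqref{PI} holds.
\end{proposition}

\begin{proof}
For odd $n$ and $t\in[-1,1]$ we have $1\pm t^n\le n(1\pm t)$. Hence, by
the spectral theorem and \eqref{small},
\begin{equation}\label{pm}
\begin{split}
n\langle f,f\pm Pf\rangle
&\ge\frac12\iint\big(f(x)\pm f(y)\big)^2P^n(x,dy)\,\mu(dx)\\
&\ge\frac c2\iint_{B_r\times B_r}\big(f(x)\pm f(y)\big)^2
\,\mu(dy)\,\mu(dx).
\end{split}
\end{equation}
The minus sign gives (1).

By \eqref{small}, $P$ is $\mu$-irreducible. It is aperiodic, since a large
cube would meet two cyclic classes in sets of positive measure, and
$P^n(x,\cdot)$ would charge both. By the result quoted above, geometric
ergodicity implies \eqref{PI}.

Conversely, assume \eqref{PI}. It remains to keep the spectrum away from
$-1$. Since $|s+t|\ge\big||s|-|t|\big|$,
$$\langle f,f+Pf\rangle\ge\E(|f|,|f|)\ge C^{-1}\Var_\mu(|f|).$$
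The plus sign in \eqref{pm} gives
$n\langle f,f+Pf\rangle\ge c\mu(B_r)\|f\I_{B_r}\|^2$. Moreover,
$$\mu(B_r)^{1/2}\mu(|f|)\le\|f\I_{B_r}\|+\Var_\mu(|f|)^{1/2}.$$
As $\|f\|^2=\Var_\mu(|f|)+\mu(|f|)^2$, these estimates yield
$\|f\|^2\le C'\langle f,f+Pf\rangle$.
\end{proof}

\subsection{Two Estimates for Kernels of Finite Range}
Let $M,R\ge1$. A non-negative kernel $T$ on $\R^d$ is called
\emph{$(M,R)$-local} if
$$T(x,x+F)\le M\,m(F\cap B_R)\quad\text{for all }x\in\R^d
\text{ and all Borel }F.$$
Multiplying these bounds would give a constant of exponential size for
$T^k$. For sub-Markov kernels the constant is only polynomial.

\begin{lemma}\label{le-growth}
Let $T$ be sub-Markov and $(M,R)$-local, and put $\Lambda=M(1+2R)^d$. Then
$T^k$ is $\big((k+1)^d\Lambda^d,kR\big)$-local for every $k\ge1$.
\end{lemma}

\begin{proof}
Let $(Y_s)$ be the chain with kernel $T$ started at $x$, killed with the
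missing mass. Write $Y_s^i$ for its coordinates. On survival up to time
$k$ we have $|Y_k-x|\le kR$. Let $t_i\in\{0,\dots,k\}$ be the last time up
to $k$ at which coordinate $i$ changes, with $t_i=0$ if it does not
change.

Fix one of the $(k+1)^d$ possible vectors $(t_i)$, and let $\Omega_0$ be
the event that the chain survives and this vector occurs. Put
$J=\{i:t_i>0\}$ and $J_s=\{i:t_i=s\}$ for $s\ge1$. Let $F_i\subset\R$,
$i\in J$, be Borel sets. The event
$\Omega_0\cap\{Y_k^i-x_i\in F_i,\ i\in J\}$ is contained in the
intersection, over all $s$ with $J_s\ne\emptyset$, of the events
$$\big\{Y_s^i\ne Y_{s-1}^i\text{ and }Y_s^i-x_i\in F_i
\text{ for all }i\in J_s\big\}.$$
Given the past up to time $s-1$, such an event has probability at most
$\Lambda\prod_{i\in J_s}\Leb(F_i)$. Indeed, the condition
$Y_s^i\ne Y_{s-1}^i$ removes the atom from the $i$-th factor of $m$, and
each of the other factors gives mass $1+2R$ to $[-R,R]$.

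There are at most $d$ such times $s$. Successive conditioning therefore
bounds the probability of the intersection by
$\Lambda^d\prod_{i\in J}\Leb(F_i)$. The coordinates outside $J$ do not move
on $\Omega_0$. Hence the law of $Y_k-x$ restricted to $\Omega_0$ is at most
$\Lambda^d\lambda_J\le\Lambda^dm$. Now sum over $(t_i)$.
\end{proof}

A local kernel may have a small norm on $L^2(dx)$ and a large norm on
$L^\infty$. The next lemma shows that this cannot persist for $d+1$ steps.

\begin{lemma}\label{le-infty}
Let $A$ be an $(M,R)$-local kernel, not necessarily sub-Markov, whose norm
on $L^2(\R^d,dx)$ is at most $\eta$. Put $\Lambda=M(1+2R)^d$. Then
$$A^{d+1}1\le C_d\,\eta\,\Lambda^{2d+1}\quad\text{almost everywhere},$$
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $A_I(x,\cdot)$ be the restriction of $A(x,\cdot)$ to the points that
differ from $x$ exactly in the coordinates in $I$. Then $A=\sum_IA_I$,
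$A_I(x,x+\cdot)\le M\lambda_I|_{B_R}$ and $A_I1\le\Lambda$. So $A^{d+1}1$
is a sum of $2^{d(d+1)}$ terms $A_{I_1}\cdots A_{I_{d+1}}1$.

Fix one term. The unions $I_1\cup\dots\cup I_j$ cannot increase strictly
$d+1$ times. Hence there is $j\le d+1$ such that
$$I_j\subset J:=I_1\cup\dots\cup I_{j-1},$$
where $J=\emptyset$ if $j=1$. The convolution of the measures
$M\lambda_{I_i}|_{B_R}$, $i<j$, is at most $\Lambda^d\lambda_J|_{B_{dR}}$,
as one sees coordinate by coordinate. The factors after the $j$-th
contribute at most $\Lambda^d$. With $g=A_{I_j}1$, this gives
\begin{equation}\label{term}
A_{I_1}\cdots A_{I_{d+1}}1(x)\le\Lambda^{2d}
\int_{B_{dR}}g(x+z)\,\lambda_J(dz).
\end{equation}

Write $\R^d=\R^J\times\R^{J^c}$. Let $U\subset\R^J$ be a cube with integer
centre and half-side $dR+1$, and let $U'$ be the concentric cube with
half-side $(d+1)R+1$. Let $F\subset\R^{J^c}$ have finite measure. The
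kernel $A_{I_j}$ moves only coordinates in $J$, and moves them by at most
$R$. Thus $g\le A\I_{U'\times F}$ on $U\times F$, and the Cauchy--Schwarz
inequality gives
$$\int_{U\times F}g\,dx\le\eta\,\lambda_J(U')\,\lambda_{J^c}(F).$$
Since $F$ is arbitrary, for almost every $w\in\R^{J^c}$ we have
$$\int_Ug(u,w)\,\lambda_J(du)\le\eta\,\lambda_J(U')
\le(d+2)^d\eta\Lambda,$$
simultaneously for the countably many cubes $U$. Every cube of half-side
$dR$ in $\R^J$ lies in some $U$. Inserting this in \eqref{term} proves the
lemma.
\end{proof}

\section{Sufficiency of the Descent Condition}\label{sec3}

In this section we assume (A) or (B), and that \eqref{D} holds for some
$h>0$. Choose $\varepsilon,r_0>0$ such that $\mu(B_{r_0})>0$ and the Borel
set
$$G=\{x\in\X\setminus B_{r_0}:\ p_{n,H,h}(x)\ge\varepsilon\}$$
contains almost every point of $\X\setminus B_{r_0}$.

\subsection{Lyapunov Type Condition for a Truncated Kernel}
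We keep only those chains of jumps that realize the descent. Property (2)
below gives in particular the Lyapunov inequality $Te^V\le e^{-h}e^V$.

\begin{lemma}\label{le-T}
There are a kernel $T$ on $\R^d$ with $T1=\I_G$ and constants
$M_1,R,C_1\ge1$ such that:
\begin{itemize}
\item[(1)] $T$ is $(M_1,R)$-local;
\item[(2)] for $x\in G$, $T(x,\cdot)$ is carried by
$\{y:\ V(y)\le V(x)-h\}$;
\item[(3)] for all $f\in L^2(\mu)$,
$$\iint\big(f(y)-f(x)\big)^2\,T(x,dy)\,\mu(dx)\le C_1\E(f,f).$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose $M$ with $n\nu(Z_M^c)\le\varepsilon/2$. For $x\in G$, let $\tau$ be
the first $k$ such that $V(x+S_k)\le V(x)-h$. The event
$$E_x=\Big\{\tau\le n,\ \ \max_{j\le\tau}V(x+S_j)\le V(x)+H,\ \
\xi_1,\dots,\xi_n\in Z_M\Big\}$$
has probability at least $\varepsilon/2$. Let $T(x,\cdot)$ be the law of
$x+S_\tau$ given $E_x$, and put $T(x,\cdot)=0$ for $x\notin G$. Then (2) is
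clear. Also
$$T(x,x+\cdot)\le\frac2\varepsilon\sum_{k=1}^n(\nu|_{Z_M})^{*k}.$$
Convolution with $\nu|_{Z_M}$ is sub-Markov and $(M,M)$-local, so Lemma
\ref{le-growth} gives (1) with $R=nM$.

On $E_x$, for $1\le j\le\tau$,
$$e^{-V(x)}\le e^H\big(e^{-V(x+S_{j-1})}\wedge e^{-V(x+S_j)}\big).$$
Write $f(x+S_\tau)-f(x)$ as a sum of at most $n$ increments and apply the
Cauchy--Schwarz inequality. The left side of (3) is then at most
$$\frac{2ne^H}{\varepsilon}\sum_{j=1}^n\Ee\int
\big(f(x+S_j)-f(x+S_{j-1})\big)^2
\big(e^{-V(x+S_{j-1})}\wedge e^{-V(x+S_j)}\big)\,dx.$$
After the translation $x\mapsto x-S_{j-1}$, each term of the sum equals
$2\E(f,f)$.
\end{proof}

\subsection{The Poincar\'e Inequality}
A single step of $T$ may concentrate mass by a factor much larger than
$e^h$. This loss does not accumulate, whereas the gain $e^{-h}$ does.

\begin{proposition}\label{pr-suff}
The Poincar\'e inequality \eqref{PI} holds. Moreover, $V(x)\ge c|x|-C$
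almost everywhere, for some $c,C>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{le-growth}, $T^k$ is $(C_2k^d,kR)$-local, with $C_2$
independent of $k$. By Lemma \ref{le-T} (2),
$e^{-V(x)}\le e^{-hk}e^{-V(y)}$ for $T^k(x,\cdot)$-almost every $y$. Hence,
for every Borel $g\ge0$,
\begin{equation}\label{theta}
\begin{split}
\int T^kg\,d\mu&\le C_2k^de^{-hk}\int_{B_{kR}}\int g(x+z)e^{-V(x+z)}
\,dx\,m(dz)\\
&=\theta_k\,\mu(g),\qquad\theta_k:=C_2k^d(1+2kR)^de^{-hk}.
\end{split}
\end{equation}
Since $(T^kf)^2\le T^k(f^2)$, the norm of $T^k$ on $L^2(\mu)$ is at most
$\theta_k^{1/2}$. These numbers are summable, so $\mathrm{Id}-T$ has a
bounded inverse on $L^2(\mu)$.

By Jensen's inequality and Lemma \ref{le-T} (3),
$\|f\I_G-Tf\|^2\le C_1\E(f,f)$. Also
$f-Tf=(f\I_G-Tf)+f\I_{B_{r_0}}$ almost everywhere with respect to $\mu$.
Therefore
$$\|f\|^2\le C_3\|f-Tf\|^2
\le2C_1C_3\,\E(f,f)+2C_3\int_{B_{r_0}}f^2\,d\mu.$$
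Apply this to $f-\mu(f\I_{B_{r_0}})/\mu(B_{r_0})$ and use the local
Poincar\'e inequality \eqref{localPI}. This proves \eqref{PI}.

For the second assertion, consider the chain with kernel $T$ started at
$x\in G$. By \eqref{theta}, $T^k1$ decreases to zero $\mu$-almost
everywhere, and $\mu T^k\ll\mu$. So for almost every $x\in G$ the chain
almost surely leaves $G$, and it does so at a point of $B_{r_0}$. This
takes at least $(|x|-r_0)/R$ steps, each of which lowers $V$ by at least
$h$. Thus
$$V(x)\ge\inf_{B_{r_0}}V+h(|x|-r_0)/R.$$
On $B_{r_0}$ and outside $\X$ the assertion is trivial.
\end{proof}

\section{Necessity of the Descent Condition}\label{sec4}

In this section we assume (A) or (B), and that
$\gamma\Var_\mu(f)\le\E(f,f)$ for some $\gamma\in(0,1]$ and all
$f\in L^2(\mu)$. Fix $M$ with $\nu(Z_M^c)\le\gamma/8$. Let $\widehat P$ be
the Metropolis kernel in which every proposed increment outside $Z_M$ is
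rejected, and let $\widehat\E$ be its Dirichlet form. Like the large jumps
in \cite[Section 4]{CW}, the discarded jumps contribute a bounded form:
\begin{equation}\label{trunc}
\E(f,f)-\widehat\E(f,f)\le2\nu(Z_M^c)\|f\|^2\le\frac\gamma4\|f\|^2.
\end{equation}
The next result is a converse to the Lyapunov method.

\begin{proposition}\label{pr-conv}
Let $\phi=e^{V/2}$. For every $\eta>0$ there are $N\ge1$ and $r>0$ such
that
$$\widehat P^N\phi(x)\le\eta\,\phi(x)\quad\text{for almost every }
x\in\X\setminus B_r.$$
\end{proposition}

\begin{proof}
Choose $r_1$ with $\mu(B_{r_1})\ge1/2$. Put $D=\X\setminus B_{r_1}$, and
let $Q=\I_D\widehat P\I_D$, extended by zero to a kernel on $\R^d$. If $f$
vanishes outside $D$, then $\Var_\mu(f)\ge\|f\|^2/2$. By \eqref{trunc},
$\widehat\E(f,f)\ge\gamma\|f\|^2/4$ for such $f$. The operator $Q$ is
self-adjoint on $L^2(\mu)$, and
$|\langle f,Qf\rangle|\le\langle|f|,Q|f|\rangle$. Hence its norm is at most
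$1-\gamma/4$.

The kernel $Q$ is sub-Markov and $(M+1,M)$-local. By Lemma
\ref{le-growth}, $Q^n$ is $(M_n,nM)$-local with $M_n=C_1n^d$. Define
$$A(x,dy)=\frac{\phi(y)}{\phi(x)}\,Q^n(x,dy),\qquad x\in D,$$
and $A(x,\cdot)=0$ otherwise. Multiplication by $\phi$ is an isometry from
$L^2(D,dx)$ onto $L^2(D,\mu)$. So the norm of $A$ on $L^2(dx)$ is at most
$(1-\gamma/4)^n$.

We next show that $A$ is local, up to a null set. We have
$$A(x,dy)\,dx=\phi(x)\phi(y)\,Q^n(x,dy)\,\mu(dx),\qquad
\phi(x)\phi(y)\le\tfrac12\big(e^{V(x)}+e^{V(y)}\big),$$
and the measure $Q^n(x,dy)\,\mu(dx)$ is symmetric. Therefore
$$A(x,dy)\,dx\le\tfrac12Q^n(x,dy)\,dx+\tfrac12Q^n(y,dx)\,dy.$$
Since $m$ is symmetric, it follows that for all Borel sets $E$ and $F$,
$$\int_EA(x,x+F)\,dx\le M_n\Leb(E)\,m(F\cap B_{nM}).$$
Let $F$ run through the half-open boxes with rational vertices. We find
that $A(x,x+\cdot)\le M_nm|_{B_{nM}}$ for all $x$ outside a Borel null set.
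Redefine $A(x,\cdot)$ to be zero on this set. This changes $A^{d+1}1$ only
on a null set, because $\mu Q^k\le\mu$ for all $k$.

Now $A$ is $(M_n,nM)$-local. With $N=(d+1)n$, Lemma \ref{le-infty} gives
$$\frac{Q^N\phi}{\phi}=A^{d+1}1\le C_2\,n^{2d(2d+1)}(1-\gamma/4)^n
\quad\text{almost everywhere on }D,$$
where $C_2$ does not depend on $n$. Choose $n$ so large that the right side
is at most $\eta$. If $|x|>r:=r_1+NM$, the chain $\widehat P$ started at
$x$ cannot reach $B_{r_1}$ in $N$ steps. Hence
$Q^N\phi(x)=\widehat P^N\phi(x)$.
\end{proof}

\begin{proposition}\label{pr-nec}
Condition \eqref{D} holds for every $h>0$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{pr-conv} with $\eta=e^{-h/2}/2$. By Markov's
inequality,
\begin{equation}\label{half}
\widehat P^N\big(x,\{V\le V(x)-h\}\big)\ge1/2
\quad\text{for almost every }x\in\X\setminus B_r.
\end{equation}
Fix such an $x$. Construct the chain $(X_j)$ with kernel $\widehat P$ and
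$X_0=x$ from $(\xi_j)$ and independent uniform variables $(U_j)$ on
$(0,1)$. The $j$-th proposal $X_{j-1}+\xi_j$ is accepted if
$$\xi_j\in Z_M\quad\text{and}\quad U_j\le e^{V(X_{j-1})-V(X_{j-1}+\xi_j)}.$$
With probability at least $3/4$, all of $U_1,\dots,U_N$ are at least
$1/(4N)$. In that case every accepted step raises $V$ by at most
$\log(4N)$.

Put $H=N\log(4N)$. For $J\subset\{1,\dots,N\}$, consider the walk from $x$
with increments $(\xi_j)_{j\in J}$, taken in order. Let $E_J$ be the event
that this walk stays in $\{V\le V(x)+H\}$ and ends in $\{V\le V(x)-h\}$.
Taking for $J$ the set of accepted indices and using \eqref{half}, we get
$\Pp(\bigcup_JE_J)\ge1/4$. For each fixed $J$, the increments
$(\xi_j)_{j\in J}$ are independent with law $\nu$, so that
$\Pp(E_J)\le p_{N,H,h}(x)$. Thus $p_{N,H,h}(x)\ge2^{-N-2}$.
\end{proof}

\section{Proofs of the Main Results and Examples}\label{sec5}

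\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{le-small} and Proposition \ref{pr-local}, geometric
ergodicity is equivalent to \eqref{PI}. By Proposition \ref{pr-nec},
\eqref{PI} implies \eqref{D} for every $h>0$. By Proposition
\ref{pr-suff}, \eqref{D} for one $h>0$ implies \eqref{PI} and the lower
bound on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $F_x=\{z:V(x+z)\le V(x)-h\}$. By (A), (iv) implies (iii). Condition
(iii) is \eqref{D} with $n=1$ and $H=0$. Suppose that \eqref{D} holds. Then
the finite measure $\sigma=\sum_{k=1}^n\nu^{*k}$ satisfies
$\sigma(F_x)\ge\varepsilon$ for some $\varepsilon>0$ and almost every
$x\in\X$ outside a cube. Choose $R$ with $\sigma(B_R^c)\le\varepsilon/2$.
Since $\sigma\ll\Leb$, the bound $\sigma(F_x\cap B_R)\ge\varepsilon/2$
gives a positive lower bound on $\Leb(F_x\cap B_R)$ that does not depend on
$x$. So (iv) holds, and the equivalences follow from Theorem \ref{th2}.

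Let $V$ be finite and continuous. If $x_k\to x$, then
$\limsup_kF_{x_k}\subset F_x$. By Fatou's lemma, $\nu(F_x)$ and
$\Leb(F_x\cap B_R)$ are upper semicontinuous in $x$. A lower bound valid
almost everywhere on an open set is therefore valid everywhere on it.

Finally, suppose also that $q$ is bounded and that (i)--(iv) hold. Then
$\inf_xa(x)>0$: this follows from (iii) for large $|x|$, and from (A) and
the continuity of $V$ on bounded sets. Let
$$\kappa_x(dy)=\big(1\wedge e^{V(x)-V(y)}\big)q(y-x)\,dy.$$
This measure has mass $a(x)$, and
$\|d\kappa_x/d\mu\|^2\le C\|q\|_\infty e^{V(x)}$. Decomposing at the first
accepted move gives
$$P^n(x,\cdot)-\mu=(1-a(x))^n(\delta_x-\mu)
+\sum_{k=0}^{n-1}(1-a(x))^k\big(\kappa_xP^{n-k-1}-a(x)\mu\big).$$
Let $\rho_0<1$ be an upper bound for both $1-\inf a$ and the norm of $P$ on
$L^2_0(\mu)$. The total variation of the right side is at most
$2\rho_0^n+Cn\rho_0^{n-1}e^{V(x)/2}$. Since $V$ is bounded below by Theorem
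\ref{th2}, \eqref{everywhere} follows for any $\rho\in(\rho_0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(1) Condition (iv) does not involve $q$. For the Metropolis--Hastings
chain, the jump measure has density
$$C_V\big(e^{-V(x)}k(x,y)\big)\wedge\big(e^{-V(y)}k(y,x)\big).$$
This lies between constant multiples of the corresponding densities for the
random walk chains with proposals $q_1$ and $q_2$. So its Poincar\'e
inequality is equivalent to (iv), and \eqref{small} holds with $n=1$. Apply
Proposition \ref{pr-local} (2).

(2) We first prove that $N(x)\to\infty$ as $|x|\to\infty$; compare
\cite[Section 10.2]{Ho}. Suppose that $N(x_k)$ is bounded and
$|x_k|\to\infty$. Let $E$ be the common kernel of the linear forms that are
bounded along $(x_k)$. Then $E\ne\{0\}$, and $(x_k)$ is bounded modulo $E$.

We claim that every $\partial^\alpha V$ with $|\alpha|\ge1$ is invariant
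under translations in $E$. This is clear for $|\alpha|\ge\deg V$, and we
use downward induction on $|\alpha|$. Suppose that the first derivatives of
$u=\partial^\alpha V$ are invariant. Then $\partial_eu$ is constant for
each $e\in E$. So $u=\ell+u_1$, with $\ell$ linear and $u_1$ an invariant
polynomial. Both $u$ and $u_1$ are bounded along $(x_k)$, hence so is
$\ell$. Thus $\ell$ vanishes on $E$, and the claim follows. In particular,
$\partial_eV$ is constant for $e\in E$. This contradicts the integrability
of $e^{-V}$.

Every sequence tending to infinity has a subsequence $(x_k)$ along which
$$\frac{V(x_k+\cdot)-V(x_k)}{N(x_k)}\to p\in\mathscr L(V).$$
Here $p\ne0$ by the normalization, so $p(z)\ne0$ for almost every $z$. For
such $z$, the difference $V(x_k+z)-V(x_k)$ tends to $+\infty$ or $-\infty$
according to the sign of $p(z)$. Hence both $a(x_k)$ and $\nu(F_{x_k})$
converge to $\nu\{p<0\}$. It follows that
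$$\liminf_{|x|\to\infty}a(x)=\liminf_{|x|\to\infty}\nu(F_x)
=\min_{p\in\mathscr L(V)}\nu\{p<0\}.$$
By (A), $a$ is bounded below on bounded sets, and $\nu\{p<0\}>0$ if and
only if $p$ takes a negative value. Theorem \ref{th1} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
(1) Integrability follows from $V(x)\ge c|x|-C$. Condition \eqref{D} for
$V$ with parameters $(n,H,h)$ is the same as \eqref{D} for $\beta V$ with
parameters $(n,\beta H,\beta h)$.

(2) Suppose that \eqref{D} holds with $h=1$. By tightness of
$S_1,\dots,S_n$, there is $R$ such that the inequality in \eqref{UC} holds
for almost every $x$ outside a cube. By continuity it holds for all large
$|x|$.

Conversely, assume \eqref{UC}. By uniform continuity, for large $|x|$ the
set $\{z\in B_{R+1}:V(x+z)\le V(x)-1/2\}$ contains a cube whose size does
not depend on $x$. By Lemma \ref{le-walk}, $S_n$ lies in this cube, with
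all increments in $B_\delta$, with probability bounded below. Along such a
path $V\le V(x)+H$, where
$H=\sup_{|y-y'|\le n\delta}|V(y)-V(y')|<\infty$. So \eqref{D} holds with
$h=1/2$.
\end{proof}

\begin{proof}[Proof of Example \ref{Ex1} and Remark \ref{rem} $(2)$]
(1) We have $V(x)=|x|-O(\log^2|x|)$ at infinity, so $\mu_V$ has an
exponential moment. Since $V$ is Lipschitz, $\inf a>0$. For any $R$, the
set in Theorem \ref{th1} (iv) is empty when $x$ is the midpoint of a
sufficiently long interval $[2^k,2^k+k]$.

(2) The function $V$ is even. For $x\ge10$ and $y\in[x-5,x-4]$,
$$V(x)-V(y)\ge(8x-16)-6x\ge1.$$
So Theorem \ref{th1} (iv) holds.

Let $u_0$ be a strict local minimum point of $g(u)=2u+3\sin u$, and put
$x_k=u_0+2\pi k$. Then
$$V(x_k+u)-V(x_k)=x_k\big(g(u_0+u)-g(u_0)\big)+u^2+3u\sin(u_0+u).$$
For each small $\delta>0$ there is therefore $c>0$ such that, for large
$k$, this difference exceeds $-1$ when $|u|\le2\delta$, and exceeds
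$cx_k-1$ when $\delta\le|u|\le2\delta$.

Let $f_k$ equal $1$ for $|x-x_k|\le\delta$, vanish for $|x-x_k|\ge2\delta$,
and be linear in between. Since $|V'|\le Cx_k$ near $x_k$,
$$\int|f_k'|^2\,d\mu_V\le Ce^{-V(x_k)-cx_k},\qquad
\Var_{\mu_V}(f_k)\ge c'x_k^{-1}e^{-V(x_k)}.$$
Hence the classical Poincar\'e inequality fails.

Now let $|x-x_k|<\delta$ and $|V(x)-V(x_k)|\le1$. A walk from $x$ with
steps in $[-\delta,\delta]$ cannot reach $\{V\le V(x)-2\}$ without first
visiting $\{\delta\le|y-x_k|\le2\delta\}$, where $V\ge V(x)+cx_k-2$. So for
any $n$ and $H$, the function $p_{n,H,2}$ vanishes near $x_k$ for all large
$k$. This proves the last statement of Remark \ref{rem} (2).

(3) For the first potential, put $s=|x_1|+|x_2|^{1/2}$ and let $s\ge1$.
Then
$$x_1\partial_1V+2x_2\partial_2V=4V\ge cs^4,$$
so that $|\nabla V|\ge c's^2$. All derivatives of order at least two are
$O(s^2)$. Hence every $p\in\mathscr L(V)$ has $p(0)=0$ and
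$\nabla p(0)\ne0$, and so takes a negative value. Corollary \ref{cor1} (2)
gives geometric ergodicity. On the parabola $x_2=\frac32x_1^2$ we have
$x\cdot\nabla V=(4\eta-\frac12)x_1^4$.

For the second potential and $x=(t,t^2)$, the coefficients of
$V(x+z)-V(x)-4t^2z_1^2$, as a polynomial in $z$, are $O(t)$. So
$\mathscr L(V)$ contains a positive multiple of $z_1^2$, and the chain is
not geometrically ergodic.
\end{proof}

\end{document}
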